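\documentclass{llncs}
\usepackage{amssymb,amsmath}

\begin{document}
\pagestyle{plain}

\title{Maximal regular induced subgraphs in general and triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\beta_k=\max_m\binom mk^{1/m}$. We prove that, for every $r\ge2$, an $n$-vertex graph has at most $\beta_{r+1}^n$ maximal $r$-regular induced subgraphs, and an $n$-vertex triangle-free graph has at most $\beta_r^n$. The extremal graphs are disjoint unions of cliques and of complete bipartite graphs, respectively. This extends the Moon--Moser theorem and the known sharp bounds for induced matchings to all degrees, and closes the gap left by Gupta, Raman, and Saurabh. For large $r$ we also determine the exact exponential growth rate when any connected non-bipartite subgraph is forbidden. The proofs give listing algorithms whose worst-case running times are optimal up to polynomial factors.
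\end{abstract}

\section{Introduction}

The theorem of Moon and Moser~\cite{MM} bounds the number of maximal independent sets of an $n$-vertex graph by $3^{n/3}$, with equality exactly for disjoint unions of triangles. Hujter and Tuza~\cite{HT} found that the bound falls to $2^{n/2}$ once triangles are forbidden. Independent sets are the $0$-regular induced subgraphs. Both results therefore answer the first case of a question that can be asked for each degree~$r$: how many maximal $r$-regular induced subgraphs can a graph, or a triangle-free graph, have?

Gupta, Raman, and Saurabh~\cite{GRS} began the study of this question. For every fixed $r$ they obtained an upper bound $O(c^n)$ with $c<2$, as well as a lower bound. For $r=1$, the case of induced matchings, they proved the sharp bound $10^{n/5}$. Their bounds are reported in~\cite{BHHSV} to be tight for $r\le2$, but to our knowledge the correct base has not been determined for any $r\ge3$. An upper bound of $O^*((2-\frac1{r+2})^n)$ can be derived from the monotone local search of Fomin et al.~\cite{FGLS}, because no solution contains a vertex together with $r+1$ of its neighbors.\footnote{The notation $O^*$ hides factors polynomial in $n$.} Later work has concentrated on $r=1$. Basavaraju, Heggernes, van 't Hof, Saei, and Villanger~\cite{BHHSV} proved the sharp bound $3^{n/3}$ for triangle-free graphs. Basavaraju, van Leeuwen, and Saei~\cite{BLS} obtained the sharp bounds $8^{n/5}$ and $6^{n/4}$ for $K_4$-free and $K_5$-free graphs, and Yuan et al.~\cite{YYZG} treated connected graphs.

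We answer the question for every degree. For $k\ge1$, let
\[ \beta_k=\max_{m\ge k}\binom mk^{1/m}, \]
and let $m_k$ be the value of $m$ that attains the maximum. We will see that $m_k$ is unique, that $\beta_k=2-(\frac12+o(1))\frac{\ln k}{k}$, and that $m_k=2k+(\frac12+o(1))\ln k$.

\begin{theorem}\label{t-general}
Let $r\ge2$. A graph on $n$ vertices has at most $\beta_{r+1}^n$ maximal $r$-regular induced subgraphs. Equality holds if and only if every component is the complete graph on $m_{r+1}$ vertices.
\end{theorem}

\begin{theorem}\label{t-trianglefree}
Let $r\ge2$. A triangle-free graph on $n$ vertices has at most $\beta_r^n$ maximal $r$-regular induced subgraphs. Equality holds if and only if every component is $K_{m_r,m_r}$.
\end{theorem}

Since $\beta_1=3^{1/3}$ and $\beta_2=10^{1/5}$, the results of~\cite{MM,GRS,BHHSV} are the cases $r\in\{0,1\}$ of the first formula and the case $r=1$ of the second. We neither use nor reprove those cases. Thus, for every $r\ge1$, forbidding triangles has the same effect on the growth rate as lowering the degree by one. The first rates are as follows.
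\[
\begin{array}{l|cccccc}
r&0&1&2&3&4&5\\ \hline
\text{all graphs}&3^{1/3}&10^{1/5}&35^{1/7}&126^{1/9}&462^{1/11}&1716^{1/13}\\
\text{triangle-free graphs}\;&2^{1/2}&3^{1/3}&10^{1/5}&35^{1/7}&126^{1/9}&462^{1/11}
\end{array}
\]

For large $r$ we can replace the triangle by any clique, and indeed by any connected non-bipartite graph.

\begin{theorem}\label{t-Hfree}
There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$, let $H$ be a connected non-bipartite graph on $t$ vertices, and let
\[ \rho=\max\Bigl\{\beta_r,\ \max_{1\le m<t}\tbinom m{r+1}^{1/m}\Bigr\}. \]
An $n$-vertex graph with no subgraph isomorphic to $H$ has at most $\rho^n$ maximal $r$-regular induced subgraphs. The bound is attained by disjoint copies of $K_{m_r,m_r}$ or of a complete graph on fewer than $t$ vertices.
\end{theorem}

Here $\rho=\beta_r$ for $t\le2r+2$, and $\rho=\beta_{r+1}$ for $t>m_{r+1}$. Forbidding $K_{2r+2}$ is therefore as effective as forbidding a triangle, and the whole transition takes place within $O(\log r)$ values of $t$. Some lower bound on $r$ is needed. The formula fails for $r=1$ and $H=K_4$ by~\cite{BLS}. It also fails for $r=2$ and $H=K_6$, because $K_6$ minus an edge has $16>10^{6/5}$ triangles. We do not know whether $r_0=3$ is admissible.

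We mention two consequences of the proofs.

\begin{corollary}\label{c-list}
Fix $r$ and a class of graphs as in one of Theorems~\ref{t-general}--\ref{t-Hfree}, and let $\rho^n$ be the bound given there. The maximal $r$-regular induced subgraphs of an $n$-vertex graph in the class can be listed in time $O^*(\rho^n)$.
\end{corollary}

\begin{corollary}\label{c-all}
Let $r\ge2$. The number of all $r$-regular induced subgraphs of an $n$-vertex graph, including the empty one, is at most $\max_m(1+\binom m{r+1})^{n/m}$. For triangle-free graphs it is at most $\max_m(1+\binom mr^2)^{n/(2m)}$. Both bounds are attained.
\end{corollary}

All three theorems are proved by finding one vertex that lies in few solutions. We measure this by a weighted count of the connected $r$-regular induced subgraphs through the vertex, and estimate the count by letting selected vertices complete their degrees one at a time. Branching of this kind and the clique construction go back to Gupta et al.~\cite{GRS}. The main new point is that, outside complete and complete bipartite graphs, this process always gains enough for a single deletion to give the exact constant. Twin sets are central in~\cite{BHHSV}, where they are used to modify the graph. Here they serve only to choose the vertex.

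\section{Definitions and Notations}

Graphs are finite and simple. We write $N(v)$, $N[v]$ and $d(v)$ for the open neighborhood, the closed neighborhood and the degree of a vertex $v$, and we put $N[A]=\bigcup_{v\in A}N[v]$. The graph $G-A$ arises from $G$ by deleting the vertices of $A$. The \emph{twin set} of $v$ is $T(v)=\{x\mid N(x)=N(v)\}$. Twin sets partition the vertex set, and every open neighborhood is a union of twin sets. We regard $K_1$ as the complete bipartite graph $K_{1,0}$, and we set $\binom tj=0$ if $j<0$ or $j>t$.

From now on $r\ge2$. A set $S\subseteq V(G)$ is \emph{regular} if each of its vertices has exactly $r$ neighbors in $S$. In particular, the empty set is regular. We write $f(G)$ for the number of inclusion-maximal regular sets of $G$. A \emph{piece} is a nonempty regular set that induces a connected subgraph. If $S\subseteq S'$ are both regular, then no edge joins $S$ to $S'\setminus S$.

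The number $f(G)$ is the product of the corresponding numbers for the components of $G$. Moreover,
\begin{equation}\label{e-examples}
f(K_m)=\max\Bigl\{1,\tbinom m{r+1}\Bigr\},\qquad f(K_{s,t})=\max\Bigl\{1,\tbinom sr\tbinom tr\Bigr\}.
\end{equation}

\section{Binomial Coefficients and the Constants $\beta_k$}

For a real number $b$ with $1<b<2$ and an integer $j\ge0$, let
\[ \psi(j)=\max_{t\ge1}\binom tj b^{-t}. \]
The value of $b$ will always be clear from the context.

\begin{lemma}\label{l-psi}
Let $1<b<2$.
\begin{enumerate}
\item[(a)] For $j\ge1$, the maximum $\psi(j)$ is attained at $t=\lfloor jb/(b-1)\rfloor\ge2j$.
\item[(b)] For $j\ge1$, we have $\psi(j)\le\frac{b^2}4\cdot\frac{2j+2}{2j+1}\cdot\psi(j+1)$.
\item[(c)] For $J\ge1$ and $0\le j\le J$, we have $\psi(j)\le\max\{2/b^2,\psi(J)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>j$, the term with index $t$ is $t/((t-j)b)$ times the previous term. This ratio strictly decreases in $t$, and it is at least $1$ exactly when $t\le jb/(b-1)$. As $b/(b-1)>2$, we obtain (a).

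For the maximizing $t\ge2j$ we have
\[ \binom tj\Big/\binom{t+2}{j+1}=\frac{(j+1)(t+1-j)}{(t+1)(t+2)}\le\frac{t+2}{4(t+1)}\le\frac{2j+2}{4(2j+1)}, \]
which gives (b).

For (c), note that $\psi(0)=1/b<2/b^2$, and let $j\ge1$. If $b\le(2j+1)/(j+1)$, then the same holds for all larger $j$, and (b) yields $\psi(j)\le\psi(j+1)\le\dots\le\psi(J)$. Otherwise $jb/(b-1)<2j+1$, so $\psi(j)=a_j$, where $a_i=\binom{2i}ib^{-2i}$. The ratio $a_{i+1}/a_i=(4i+2)/((i+1)b^2)$ increases with $i$. Hence $a_j\le\max\{a_1,a_J\}\le\max\{2/b^2,\psi(J)\}$.
\qed
\end{proof}

For $b>3/2$, part (a) shows that $\psi(0)<\psi(1)=2/b^2$. For $b=10^{1/5}$, it shows that $\psi(2)=1$, which confirms that $\beta_2=10^{1/5}$ and $m_2=5$.

\begin{lemma}\label{l-beta}
Let $k\ge1$ and $b=\beta_k$. The maximizer $m_k$ is unique and equals $\lfloor kb/(b-1)\rfloor$. We have $\binom tj\le b^t$ for all $t\ge0$ and $j\le k$, so $\beta_1\le\beta_2\le\cdots$. Finally,
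\[ 2(4k)^{-1/(4k)}\le\beta_k\le1+(\pi k)^{-1/(2k)}. \]
\end{lemma}

\begin{proof}
The lower bound follows from $\binom{2k}k\ge4^k/(2\sqrt k)$. Thus $\sqrt2\le b<2$. By definition $\psi(k)=1$, so Lemma~\ref{l-psi}(c) gives $\psi(j)\le1$ for $j\le k$. Two different maximizers would be consecutive and would force $b=t/(t-k)$ for an integer $t$. This is impossible, since $1<b<2$ and a positive power of $b$ is an integer. So $m=m_k$ is unique, and it is given by Lemma~\ref{l-psi}(a). With $q=1-1/b$, Stirling's formula and $m\ge2k$ give
\begin{align*}
(b-1)^k=\binom mkq^k(1-q)^{m-k}&\le\binom mk\Bigl(\frac km\Bigr)^k\Bigl(1-\frac km\Bigr)^{m-k}\\
&\le\sqrt{\frac m{2\pi k(m-k)}}\le\frac1{\sqrt{\pi k}}.
\end{align*}
This is the upper bound.
\qed
\end{proof}

The asymptotic formulas for $\beta_k$ and $m_k$ in the introduction follow at once. The next lemma is the numerical input for Theorem~\ref{t-general} and, when $r\ge3$, for Theorem~\ref{t-trianglefree}.

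\begin{lemma}\label{l-lambda}
Let $k\ge3$ and $b=\beta_k$. There is a number $\lambda$ with $0.79\le\lambda<1$ such that $\psi(j)\le\lambda$ for all $j\le k-1$, and such that $\theta=\lambda+(1-\lambda)b^{-3}$ satisfies
\[ \theta\ge0.83\qquad\text{and}\qquad\lambda\theta<b-1. \]
\end{lemma}

\begin{proof}
We have $b\ge35^{1/7}$, so $2/b^2<0.73$. By Lemma~\ref{l-psi}(c), among the bounds on $\psi$ it suffices to check that $\psi(k-1)\le\lambda$.

For $3\le k\le6$, apply Lemma~\ref{l-psi}(a) to the number $\binom{2k+1}k^{1/(2k+1)}$. It shows that this number equals $\beta_k$, and that $\psi(k-1)$ is attained at $t=2k-1$. The following table, rounded to four decimals, settles these cases.
\[
\begin{array}{c|ccccc}
k&b&\psi(k-1)&\lambda&\theta&\lambda\theta\\ \hline
3&\ 1.6618\ &0.7890&\ 0.79\ &\ 0.8358\ &\ 0.6602\\
4&1.7115&0.8137&0.82&0.8559&\ 0.7018\\
5&1.7468&0.8322&0.84&0.8700&\ 0.7308\\
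6&1.7734&0.8467&0.85&0.8769&\ 0.7454
\end{array}
\]

Let $k\ge7$ and $\eta=2-b$. Then $\eta\le2-\beta_6<0.23$. Since $\frac12\ln(7\pi)>1.54$ and $k(1-e^{-1.54/k})$ increases with $k$, Lemma~\ref{l-beta} gives
\[ k\eta\ge k(1-e^{-1.54/k})\ge7(1-e^{-0.22})>1.38. \]
Hence $1/(2k-1)\le7/(13k)\le0.4\eta$. By Lemma~\ref{l-psi}(b) and $\psi(k)=1$,
\[ \psi(k-1)\le(1-\eta/2)^2(1+0.4\eta)\le1-0.6\eta. \]
Take $\lambda=1-0.6\eta$, so that $\theta\ge\lambda>0.86$. As $b^{-3}<0.2$, we have $\theta\le1-0.48\eta$. Therefore $\lambda\theta\le1-1.08\eta+0.288\eta^2<1-\eta=b-1$.
\qed
\end{proof}

\section{Light Vertices and Maximal Regular Sets}

Throughout this section, $b$ is a real number with $\beta_r\le b<2$.

\begin{definition}
The \emph{weight} of a vertex $v$ of a graph $G$ is
\[ w(v)=\sum_{C\ni v}b^{-|N[C]|}, \]
where $C$ ranges over the pieces of $G$ that contain $v$. The vertex $v$ is \emph{light} if $w(v)<1-1/b$.
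\end{definition}

The weight of a vertex depends only on its component, and a vertex of degree less than $r$ is light. The following lemma reduces our theorems to connected graphs without light vertices.

\begin{lemma}\label{l-reduction}
Let $\rho\ge b$, and let $\mathcal G$ be a class of graphs closed under taking induced subgraphs. Suppose that $f(G)\le\rho^{|V(G)|}$ for every connected $G\in\mathcal G$ without a light vertex. Then this inequality holds for every $G\in\mathcal G$, and it is strict if $G$ has a light vertex.
\end{lemma}

\begin{proof}
We use induction on $n=|V(G)|$. If $G$ has no light vertex, we multiply the bounds for its components. Otherwise let $v$ be light, and let $S$ be a maximal regular set of $G$. If $v\notin S$, then $S$ is a maximal regular set of $G-v$. If $v\in S$, let $C$ be the vertex set of the component of $G[S]$ containing $v$. Then $C$ is a piece and $S\setminus C$ is a regular set of $G-N[C]$. It is maximal there, since the union of $C$ with any regular set of $G-N[C]$ is regular. Consequently,
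\begin{equation}\label{e-recurrence}
f(G)\le f(G-v)+\sum_{C\ni v}f(G-N[C])\le\rho^n\bigl(\rho^{-1}+w(v)\bigr)<\rho^n.
\end{equation}
This completes the induction.
\qed
\end{proof}

To estimate weights, we reveal a piece gradually. Below, $Y$ is the set of vertices examined so far, and $X$ consists of those found to belong to the piece.

\begin{definition}
For sets $\emptyset\ne X\subseteq Y\subseteq V(G)$, let
\[ \gamma(X,Y)=\sum_{C\cap Y=X}b^{-|N[C]\setminus Y|}, \]
where $C$ ranges over the pieces of $G$ with $C\cap Y=X$.
\end{definition}

\begin{lemma}\label{l-step}
We always have $\gamma(X,Y)\le1$. If a vertex $x\in X$ has exactly $t\ge1$ neighbors outside $Y$ and exactly $r-j$ neighbors in $X$, then $\gamma(X,Y)\le\binom tjb^{-t}$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)\setminus Y|$. If no vertex of $X$ has a neighbor outside $Y$, then connectivity shows that $X$ is the only possible piece, so $\gamma(X,Y)\le1$. Otherwise let $x$ be as in the statement and let $F=N(x)\setminus Y$. Every piece $C$ in the sum satisfies $F\subseteq N[C]$ and $|C\cap F|=j$. Hence
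\[ \gamma(X,Y)=b^{-t}\sum_{Z\subseteq F,\ |Z|=j}\gamma(X\cup Z,Y\cup F)\le\binom tjb^{-t}. \]
The right-hand side is at most $1$ by Lemma~\ref{l-beta}, since $j\le r$ and $b\ge\beta_r$.
\qed
\end{proof}

For a vertex $v$ and an $r$-element set $R\subseteq N(v)$, write $\gamma_v(R)=\gamma(R\cup\{v\},N[v])$. Sorting the pieces through $v$ by their intersection with $N(v)$ gives
\begin{equation}\label{e-weight}
w(v)=b^{-d(v)-1}\sum_R\gamma_v(R).
\end{equation}
Let $B(v)$ be the set of neighbors of $v$ that have a neighbor outside $N[v]$. We call $v$ \emph{minimal} if no neighbor $u$ satisfies $N[u]\subsetneq N[v]$. Every vertex of minimum degree is minimal.

\begin{lemma}\label{l-boundary}
Let $v$ be a minimal vertex of a connected graph that is not complete.
\begin{enumerate}
\item[(a)] Every $y\in N[v]\setminus B(v)$ satisfies $N[y]=N[v]$, and $B(v)\ne\emptyset$.
\item[(b)] If $R$ meets $B(v)$, then $\gamma_v(R)\le\max_{j\le r-1}\psi(j)$.
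\item[(c)] If $R$ meets $B(v)$ and $|B(v)|\le2$, then $\gamma_v(R)\le2/b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is immediate from minimality. If $B(v)$ were empty, then $N[v]$ would induce a complete component. For (b) and (c), apply Lemma~\ref{l-step} to a vertex $u\in R\cap B(v)$. Since $u$ is adjacent to $v$, we have $j\le r-1$. By (a), $u$ is adjacent to every vertex of $N[v]\setminus B(v)$, so $j\le1$ if $|B(v)|\le2$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{t-general}}

In this section $b=\beta_{r+1}$, and $\lambda$ and $\theta$ are given by Lemma~\ref{l-lambda} with $k=r+1$. In particular, $\binom tr\le\lambda b^t$ for all $t\ge0$. We first find a light vertex, and then deduce the bound and the extremal graphs.

\begin{lemma}\label{l-general}
Every connected graph that is not complete has a light vertex.
\end{lemma}

\begin{proof}
It suffices to find a vertex of weight at most $\lambda\theta/b$. Let $v$ have minimum degree $d$, and let $B=B(v)$. By Lemma~\ref{l-boundary}(a), $B$ is nonempty.

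\medskip\noindent
{\em Case 1. $|B|\ge3$.}

\smallskip\noindent
At most $\binom{d-3}r$ sets $R$ miss $B$, and all the others satisfy $\gamma_v(R)\le\lambda$ by Lemma~\ref{l-boundary}(b). By~\eqref{e-weight},
\[ w(v)\le b^{-d-1}\Bigl(\lambda\tbinom dr+(1-\lambda)\tbinom{d-3}r\Bigr)\le\frac\lambda b\bigl(\lambda+(1-\lambda)b^{-3}\bigr)=\frac{\lambda\theta}b. \]

\medskip\noindent
{\em Case 2. $|B|=2$.}

\smallskip\noindent
Using Lemma~\ref{l-boundary}(c) in the same way, we obtain
\[ w(v)\le b^{-d-1}\Bigl(\tfrac2{b^2}\tbinom dr+\bigl(1-\tfrac2{b^2}\bigr)\tbinom{d-2}r\Bigr)\le\frac\lambda b\bigl(3b^{-2}-2b^{-4}\bigr). \]
Since $b\ge\beta_3$, the last factor is less than $0.83\le\theta$.

\medskip\noindent
{\em Case 3. $B=\{u\}$.}

\smallskip\noindent
We show that $u$ is light. The set $N[v]$ is a clique, and $u$ has $t\ge1$ neighbors outside it. Let $C$ be a piece containing $u$. If $C$ contains a vertex $y\in N[v]\setminus\{u\}$, then $N[y]=N[v]$ forces $|C\cap N[v]|=r+1$, so all $r$ neighbors of $u$ in $C$ lie in $N[v]$. Otherwise they all lie outside $N[v]$. The number of possibilities for $C\cap N(u)$ is therefore at most
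\[ \binom dr+\binom tr\le\binom{d+t-1}r. \]
The inequality holds because a $d$-set and a $t$-set sharing one element have no common $r$-subset when $r\ge2$. As $d(u)=d+t$, equation~\eqref{e-weight} and Lemma~\ref{l-step} give $w(u)\le\lambda/b^2\le\lambda\theta/b$.
\qed
\end{proof}

By~\eqref{e-examples}, we have $f(K_m)\le b^m$, with equality exactly when $m=m_{r+1}$. Lemmas~\ref{l-reduction} and~\ref{l-general} now give $f(G)\le b^n$ for every $n$-vertex graph $G$. If equality holds, then $G$ has no light vertex, so its components are complete, and each must have $m_{r+1}$ vertices. Conversely, such a graph attains the bound. This proves Theorem~\ref{t-general}.

\section{Proof of Theorem~\ref{t-trianglefree}}

In this section $b=\beta_r$, and $G$ is a connected triangle-free graph that is not complete bipartite. We show that $G$ has a light vertex, first for $r\ge3$ and then for $r=2$. We may assume that the minimum degree $\delta$ of $G$ is at least $r$. Let $\tau$ be the smallest size of a twin set of $G$, and put
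\[ h(e)=\binom erb^{-e}\le1,\qquad g(e)=\binom{e-1}{r-1}b^{-e}. \]

\begin{lemma}\label{l-twins}
Every vertex $v$ has a neighbor $u$ with $N(u)\ne T(v)$. In particular, no edge $uv$ satisfies both $N(u)=T(v)$ and $N(v)=T(u)$.
\end{lemma}

\begin{proof}
Otherwise $T(v)\cup N(v)$ induces a complete bipartite component of $G$.
\qed
\end{proof}

Fix a vertex $v$, of degree $d$, and a neighbor $u$. The sets $N(v)$ and $N(u)$ are disjoint and independent. A piece containing $u$ and $v$ meets $N(v)$ in an $r$-set $R\ni u$, and it meets $N(u)$ in an $r$-set $R'\ni v$. For all such pairs of $r$-sets, define
\begin{gather*}
\gamma(R;R')=\gamma\bigl(R\cup R',\,N(u)\cup N(v)\bigr),\\
\Phi(R')=\frac dr\,b^{-d}\sum_R\gamma(R;R'),\qquad W(u)=b^{-d(u)}\sum_{R'}\Phi(R').
\end{gather*}
Every piece through $v$ contains exactly $r$ neighbors of $v$, so
\[ w(v)=\frac1d\sum_{u\in N(v)}W(u). \]
Thus $v$ is light if $W(u)<1-1/b$ for all its neighbors $u$. There are $\binom{d-1}{r-1}$ choices for $R$ and $\binom{d(u)-1}{r-1}$ choices for $R'$. Hence $\Phi(R')\le h(d)\le1$ and $W(u)\le h(d)g(d(u))$. The next lemma improves these bounds.

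\begin{lemma}\label{l-gain}
Let $x\in R'$ and $y\in R$.
\begin{enumerate}
\item[(a)] If $|N(x)\setminus N(v)|=t\ge1$, then $\gamma(R;R')\le\binom tjb^{-t}$, where $j=|R\setminus N(x)|\le r-1$.
\item[(b)] If $|N(y)\setminus N(u)|=t\ge1$ and $R'\subseteq T(v)$, then $\gamma(R;R')\le b^{-t}$.
\item[(c)] If $N(x)\subsetneq N(v)$, then $\Phi(R')\le\frac dr\binom{d-2}{r-1}b^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $x$ has no neighbor in $N(u)$, and it is adjacent to $u\in R$. So (a) follows from Lemma~\ref{l-step}. In (b), the vertex $y$ has no neighbor in $N(v)$ and is adjacent to all of $R'$, so Lemma~\ref{l-step} applies with $j=0$. In (c), all $r$ neighbors of $x$ in the piece must lie in $R$. Hence $\gamma(R;R')=0$ unless $R\subseteq N(x)$, which leaves at most $\binom{d-2}{r-1}$ choices for $R$.
\qed
\end{proof}

\begin{lemma}\label{l-r3}
If $r\ge3$, then every vertex $v$ with $|T(v)|=\tau$ is light.
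\end{lemma}

\begin{proof}
Take $\lambda$ and $\theta$ from Lemma~\ref{l-lambda} with $k=r$. Let $u\in N(v)$ and $e=d(u)$. We show that $W(u)\le\lambda\theta/b$. Note that $g(e)\le\lambda/b$.

\medskip\noindent
{\em Case 1. $N(u)\ne T(v)$.}

\smallskip\noindent
The set $N(u)$ contains $T(v)$ and another twin set, so $e\ge2\tau$. We claim that $\Phi(R')\le\lambda$ whenever $R'$ contains a vertex $x\notin T(v)$. If $x$ has a neighbor outside $N(v)$, this follows from Lemma~\ref{l-gain}(a). Otherwise $N(x)\subsetneq N(v)$, and Lemma~\ref{l-gain}(c) gives
\[ \Phi(R')\le\Bigl(\tbinom{d-1}r+\tfrac1r\tbinom{d-2}{r-1}\Bigr)b^{-d}\le\frac1b+\frac1{3b^2}<0.73<\lambda. \]

The number of sets $R'\subseteq T(v)$ is $\binom{\tau-1}{r-1}$. This is zero if $\tau<r$. If $\tau\ge r$, then $e-\tau\ge\tau\ge3$, so the number is at most $\lambda b^{\tau-1}\le\lambda b^{e-4}$. In either case,
\[ W(u)\le\lambda g(e)+(1-\lambda)\lambda b^{-4}\le\frac{\lambda\theta}b. \]

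\medskip\noindent
{\em Case 2. $N(u)=T(v)$.}

\smallskip\noindent
Now $\tau=e\ge r\ge3$. By Lemma~\ref{l-twins}, the set $N(v)$ contains a twin set other than $T(u)$. Hence $d\ge6$ and $|T(u)|\le d-3$. Every $y\in N(v)\setminus T(u)$ satisfies $N(y)\supsetneq T(v)=N(u)$. Its neighbors outside $N(u)$ include a whole twin set, so there are at least three of them. By Lemma~\ref{l-gain}(b), we have $\gamma(R;R')\le b^{-3}$ unless $R\subseteq T(u)$. Consequently, for every $R'$,
\begin{align*}
\Phi(R')&\le b^{-3}+\tfrac dr\tbinom{d-4}{r-1}b^{-d}
=b^{-3}+\Bigl(\tbinom{d-3}r+\tfrac3r\tbinom{d-4}{r-1}\Bigr)b^{-d}\\
&\le2b^{-3}+b^{-4}<0.66<\theta.
\end{align*}
It follows that $W(u)\le\theta g(e)\le\lambda\theta/b$.
\qed
\end{proof}

It remains to treat $r=2$. Here $b=10^{1/5}$ and $1-1/b>0.369$. We have $R=\{u,y\}$ and $R'=\{v,x\}$, and we write $\Phi(x)$ for $\Phi(R')$. We use the following rounded values.
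\[
\begin{array}{c|ccccc}
e&2&3&4&5&6\\ \hline
h(e)&\ 0.3981\ &\ 0.7536\ &\ 0.9509\ &\ 1\ &\ 0.9464\\
g(e)&0.3981&0.5024&0.4755&0.4&\ 0.3155
\end{array}
\]
The function $g$ decreases for $e\ge3$. Every sequence maximized below is log-concave, so its maximum can be verified by comparing neighboring terms.

\begin{lemma}\label{l-r2low}
If $r=2$ and $\delta\le3$, then every vertex $v$ of minimum degree is light.
\end{lemma}

\begin{proof}
If $d=2$, then $W(u)\le h(2)g(3)<0.21$ for every neighbor $u$.

Let $d=3$. Every neighbor $u$ satisfies $W(u)\le h(3)g(3)<0.379$. By Lemma~\ref{l-twins}, some neighbor $u$ is adjacent to a vertex $x\notin T(v)$. Since $d(x)\ge d$, the vertex $x$ has a neighbor outside $N(v)$. Lemma~\ref{l-gain}(a) gives $\Phi(x)\le2b^{-2}h(3)$. For this $u$,
\[ W(u)\le h(3)\max_{e\ge3}\,(e-2+2b^{-2})b^{-e}<0.341, \]
the maximum being attained at $e=3$. Hence $w(v)<(2\cdot0.379+0.341)/3<0.367$.
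\qed
\end{proof}

\begin{lemma}\label{l-r2high}
If $r=2$ and $\delta\ge4$, then every vertex $v$ with $|T(v)|=\tau$ is light.
\end{lemma}

\begin{proof}
Let $u\in N(v)$ and $e=d(u)$. We first claim that
\begin{equation}\label{e-nontwin}
\Phi(x)<0.76\qquad\text{for every }x\in N(u)\setminus T(v).
\end{equation}
Let $t=|N(x)\setminus N(v)|$. If $t=0$, then Lemma~\ref{l-gain}(c) gives $\Phi(x)\le\frac d2(d-2)b^{-d}$, which is largest at $d=6$ and is less than $0.758$. If $t=1$ or $t\ge3$, then Lemma~\ref{l-gain}(a) gives $\Phi(x)\le tb^{-t}\le3b^{-3}<0.754$. If $t=2$, then $x$ has a neighbor in $N(v)\setminus\{u\}$, because $\delta\ge4$. For that choice of $y$ we have $\gamma(R;R')\le b^{-2}$, and for the other $d-2$ choices we have $\gamma(R;R')\le2b^{-2}$. Thus $\Phi(x)\le\frac d2(2d-3)b^{-d-2}$, which is largest at $d=5$ and is less than $0.7$. This proves~\eqref{e-nontwin}.

We now show that $W(u)<0.369$. If $e\ge6$, then $W(u)\le g(6)<0.32$. If $\tau=1$, then~\eqref{e-nontwin} gives $W(u)\le0.76\,g(4)<0.362$. So let $e\in\{4,5\}$ and $\tau\ge2$. Recall that $e\ge2\tau$ unless $N(u)=T(v)$. If $e=5$ and $N(u)\ne T(v)$, then $\tau=2$, and $W(u)\le(1+3\cdot0.76)b^{-5}=0.328$. We may therefore assume that $e=4$ or $N(u)=T(v)$.

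\medskip\noindent
{\em Case 1. $N(v)\ne T(u)$.}

\smallskip\noindent
The set $N(v)\setminus T(u)$ contains at least $\tau\ge2$ vertices. Each such vertex $y$ has a neighbor outside $N(u)$. Indeed, $N(y)\ne N(u)$, and either $d(y)\ge4=e$ or $N(y)\supseteq T(v)=N(u)$. As $\tau\ge2$, the vertex $y$ has at least two such neighbors. For $x\in T(v)\setminus\{v\}$, Lemma~\ref{l-gain}(b) now yields
\[ \Phi(x)\le\frac d2(d-3+2b^{-2})b^{-d}<0.72, \]
the maximum being attained at $d=6$. Together with~\eqref{e-nontwin}, this gives $W(u)\le0.76\,g(4)<0.362$.

\medskip\noindent
{\em Case 2. $N(v)=T(u)$.}

\smallskip\noindent
By Lemma~\ref{l-twins}, we have $N(u)\ne T(v)$, so $e=4$ and $\tau=2$. Each of the two vertices $x\in N(u)\setminus T(v)$ satisfies $N(x)\supsetneq T(u)=N(v)$. Hence Lemma~\ref{l-gain}(a) applies with $t\ge2$ and $j=0$, and $\Phi(x)\le b^{-2}$. We conclude that $W(u)\le(1+2b^{-2})b^{-4}<0.29$.
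\qed
\end{proof}

By Lemmas~\ref{l-r3}--\ref{l-r2high}, every connected triangle-free graph without a light vertex is complete bipartite. By~\eqref{e-examples}, we have $f(K_{s,t})\le b^{s+t}$, with equality exactly when $s=t=m_r$. Lemma~\ref{l-reduction} now gives the bound $b^n$, and shows that every component of an extremal graph is $K_{m_r,m_r}$. Conversely, such graphs attain the bound. This proves Theorem~\ref{t-trianglefree}.

\section{Proof of Theorem~\ref{t-Hfree}}

We keep $b=\beta_r$ and show that, for large $r$, triangles also produce light vertices.

\begin{lemma}\label{l-triangle}
For all sufficiently large $r$, every vertex that lies in a triangle of a connected non-complete graph is light.
\end{lemma}

\begin{proof}
All asymptotic statements refer to $r\to\infty$ and are independent of the graph. Let $\eta=2-b$. By Lemma~\ref{l-beta}, we have $\eta\to0$ and $r\eta\to\infty$. Starting from $\psi(r)=1$, we apply Lemma~\ref{l-psi}(b) twice and then Lemma~\ref{l-psi}(c). This gives numbers
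\[ \lambda_1=1-(1+o(1))\eta,\qquad\lambda_2=1-(2+o(1))\eta \]
such that $\psi(j)\le\lambda_i$ whenever $j\le r-i$.

Let $v$ lie in a triangle. We may assume that $d=d(v)\ge r$. Let $R$ be a uniformly random $r$-subset of $N(v)$, and let $h(d)=\binom drb^{-d}\le1$ as before. By~\eqref{e-weight}, we must show that
\[ h(d)\,\mathbb E[\gamma_v(R)]<1-\eta. \]
If $d\ge2.1r$, then $h(d)=h(d-1)\,d/((d-r)b)<0.96$. If $d\le1.9r$, then $h(d)=h(d+1)\,b(d+1-r)/(d+1)<0.96$. So we may assume that $1.9r<d<2.1r$. Then $R$ contains a given neighbor of $v$ with probability at least $0.47$. It contains two given neighbors with probability at least $0.22$, and it meets a given set of three neighbors with probability at least $0.85$.

\medskip\noindent
{\em Case 1. The vertex $v$ is not minimal.}

\smallskip\noindent
Choose $u\in N(v)$ with $N[u]\subsetneq N[v]$, and choose $z\in N[v]\setminus N[u]$. If $u,z\in R$, then $u$ has fewer than $r$ neighbors in $R\cup\{v\}$ and none outside $N[v]$, so $\gamma_v(R)=0$. Hence $\mathbb E[\gamma_v(R)]\le0.78$.

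\medskip\noindent
{\em Case 2. The vertex $v$ is minimal and $|B(v)|\le2$.}

\smallskip\noindent
By Lemma~\ref{l-boundary}(a) and (c), we have $\gamma_v(R)\le2/b^2<0.6$ with probability at least $0.47$. Hence $\mathbb E[\gamma_v(R)]<0.82$.

\medskip\noindent
{\em Case 3. The vertex $v$ is minimal and $|B(v)|\ge3$.}

\smallskip\noindent
There is an edge $uz$ inside $N(v)$ with $u\in B(v)$. If $B(v)=N(v)$, this holds because $v$ lies in a triangle, and otherwise it follows from Lemma~\ref{l-boundary}(a). When $R$ meets $B(v)$, we have $\gamma_v(R)\le\lambda_1$ by Lemma~\ref{l-boundary}(b). When $u,z\in R$, the vertex $u$ has at least two neighbors in $R\cup\{v\}$, so $\gamma_v(R)\le\lambda_2$ by Lemma~\ref{l-step}. The second event implies the first, and therefore
\[ \mathbb E[\gamma_v(R)]\le1-0.85(1-\lambda_1)-0.22(\lambda_1-\lambda_2)=1-(1.07+o(1))\eta. \]

In all three cases the expectation is less than $1-\eta$ once $r$ is large.
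\qed
\end{proof}

Let $r$ be large. By Lemma~\ref{l-triangle} and the previous section, a connected graph without a light vertex is complete or complete bipartite. A complete graph that does not contain $H$ has fewer than $t$ vertices. By~\eqref{e-examples}, the hypothesis of Lemma~\ref{l-reduction} thus holds for the graphs not containing $H$, with the value of $\rho$ in Theorem~\ref{t-Hfree}. This gives the upper bound.

Since $H$ is connected and not bipartite, it occurs neither in a disjoint union of complete bipartite graphs nor in a disjoint union of cliques on fewer than $t$ vertices. By~\eqref{e-examples}, one of the two constructions attains $\rho^n$. This proves Theorem~\ref{t-Hfree}.

\section{Proofs of Corollaries~\ref{c-list} and~\ref{c-all}}

For Corollary~\ref{c-list}, let $b\le\rho$ be the base used in the proof of the relevant theorem, and let $L(G)$ be the list of maximal regular sets of $G$. Call a component \emph{exceptional} if it is complete or, in the case of Theorems~\ref{t-trianglefree} and~\ref{t-Hfree}, complete bipartite. If all components are exceptional, we write down $L(G)$ directly. Otherwise the proofs above specify a light vertex $v$, which can be found in polynomial time.

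We list the pieces through $v$ by running the recursion in the proof of Lemma~\ref{l-step} from $X=Y=\{v\}$. Its tree has depth at most $n$. It has at most $b^n$ leaves, since a step that examines $t$ new vertices has at most $b^t$ branches. We then compute $L(G-v)$ and all the lists $L(G-N[C])$ recursively.

The members of $L(G)$ containing $v$ are exactly the sets $C\cup S$ with $S\in L(G-N[C])$. A set $S\in L(G-v)$ fails to be maximal in $G$ exactly when it avoids $N[C]$ for some piece $C\ni v$. As $G-N[C]$ is an induced subgraph of $G-v$, this happens exactly when $S$ occurs in one of the lists $L(G-N[C])$. We can therefore assemble $L(G)$ by sorting the stored lists, which uses exponential space. By~\eqref{e-recurrence}, the work outside the recursive calls is at most $p(n)\rho^n$ for an increasing polynomial $p$. Since $\rho^{-1}+w(v)<1$, induction bounds the total time by $(n+1)p(n)\rho^n$.

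For Corollary~\ref{c-all}, note that the number of all regular sets is also multiplicative over components and satisfies the first inequality of~\eqref{e-recurrence}. Hence Lemma~\ref{l-reduction} holds for this number as well. The two proposed bases are at least $\beta_{r+1}$ and $\beta_r$, so only complete graphs and complete bipartite graphs, respectively, need to be checked. The graph $K_m$ has $1+\binom m{r+1}$ regular sets. The graph $K_{s,t}$ has
\[ 1+\tbinom sr\tbinom tr\le\Bigl(1+\tbinom sr^2\Bigr)^{1/2}\Bigl(1+\tbinom tr^2\Bigr)^{1/2} \]
regular sets, by the Cauchy--Schwarz inequality. Both bounds follow, and they are attained by disjoint copies of an optimal $K_m$ and an optimal $K_{m,m}$.

\end{document}
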